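\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\p}{\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\F}{{\cal F}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ac}{{\rm ac}}
\newcommand{\pf}[1]{\noindent{\it #1.}\ }

\begin{document}

\begin{center}
{\Large\bf FULLY NON-LINEAR PARABOLIC EQUATIONS\\[1mm] WITHOUT SUBSOLUTIONS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
{\small The flows of Phong and T\^o on compact Hermitian manifolds are studied with no subsolution and no condition on the initial data. Two slopes determine the growth of the solution and decide whether it converges smoothly. In general, the flow may fail to converge even weakly. On K\"ahler manifolds, however, every mixed Hessian quotient flow converges to a unique weak solution, whether or not the cone condition holds. In top degree the convergence is smooth outside an analytic subset.}
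\end{abstract}

\section{Introduction}

A geometric flow should find a canonical solution when there is one, and should detect the obstruction when there is none. For concave equations on compact Hermitian manifolds, the first task was taken up by Phong and T\^o \cite{PT}, who extended to the parabolic setting the subsolutions of Guan \cite{Gu} and Sz\'ekelyhidi \cite{Sze}. Their main convergence theorem requires a subsolution, together with either an inequality for the initial data or a Harnack inequality along the flow. Here we drop these hypotheses and ask what the flow does in general.

\medskip
Fix a compact connected Hermitian manifold $(X,\alpha)$ of dimension $n$, a smooth real $(1,1)$-form $\chi$, and $\psi\in C^\infty(X)$. Write $\chi_u=\chi+\ddb u$ and $A[u]=\alpha^{-1}\chi_u$, and let $\lambda[u]$ be the eigenvalues of $A[u]$. The flow is
\begin{equation}\label{flow}
\p_tu=\Phi[u]:=F(A[u])-\psi,\qquad u(\cdot,0)=u_0,
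\end{equation}
where $F(A)=f(\lambda(A))$. The function $f$ is smooth and symmetric on an open symmetric convex cone $\Gamma\neq{\bf R}^n$ which contains the positive orthant $\Gamma_n$. As in \cite{PT}, we always assume:

\smallskip
(1) $f$ is concave, and $f_i>0$ for each $i$.

(2) $f$ tends to $-\infty$ at every point of $\p\Gamma$.

(3) $f(s\lambda)\to\sup_\Gamma f$ as $s\to\infty$, for each $\lambda\in\Gamma$.

\smallskip\noindent
Some statements also use the following condition, and then we say so.

\smallskip
(4) For each $b\in{\bf R}$ there is $\kappa>0$ such that $e^{\kappa f}$ is concave on $\{f>b\}$.

\smallskip\noindent
It holds for $p\log g$ and $-g^{-p}$ when $g$ is positive and concave and $p>0$. This covers all the examples in \cite{PT}.

A Hermitian matrix is admissible if its eigenvalues lie in $\Gamma$, and a smooth function $w$ is admissible if $A[w]$ is admissible everywhere. We assume that such functions exist. Set
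$$
f_\infty(\lambda)=\min_i\lim_{s\to\infty}f(\lambda+se_i),\qquad \Phi_\infty[w]=f_\infty(\lambda[w])-\psi .
$$
Then $f_\infty>f$, and $f_\infty$ is either continuous or identically $+\infty$ \cite{Tr}. Define two slopes by
\begin{equation}
\Lambda=\inf_w\max_X\Phi[w],\qquad \Lambda_\infty=\sup_w\min_X\Phi_\infty[w],
\end{equation}
where $w$ runs over the admissible functions. The first is the sup-slope of Guo and Song \cite{GS}. For an admissible matrix $B$, let $\ell_B(A)=F(B)+DF(B)(A-B)$ be the tangent plane of $F$ at $B$.

\begin{definition}
A function $v\in L^1(X)$ is a weak subsolution of slope $c$ if $\ell_B(A[v])\ge\psi+c$ in the sense of distributions, for every smooth field $B$ of admissible endomorphisms.
\end{definition}

Throughout, $M(t)$ is the mean of $u(\cdot,t)$ with respect to $\alpha^n$, and $\tilde u=u-M(t)$. Our first theorem applies to every flow (\ref{flow}).

\begin{theorem}\label{T1}
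For any admissible $u_0$, the flow {\rm(\ref{flow})} has a smooth solution on $[0,\infty)$, with the following properties.

\smallskip
{\rm(a)} The extreme values of $u$ satisfy
\begin{equation}
\lim_{t\to\infty}\frac1t\max_Xu=\Lambda,\qquad
\lim_{t\to\infty}\frac1t\min_Xu=\min\{\Lambda,\Lambda_\infty\}.
\end{equation}
Moreover $\Lambda$ is the largest slope of a weak subsolution, and $\min\{\Lambda,\Lambda_\infty\}=\sup_w\min_X\Phi[w]$.

\smallskip
{\rm(b)} The function $\tilde u$ converges in $C^\infty$ if and only if $\Lambda<\Lambda_\infty$. The convergence is then exponential, and the limit is the unique admissible solution of $\Phi[w]=\Lambda$ with mean zero.

\smallskip
{\rm(c)} If {\rm(4)} holds, then $\max_X\p_tu$ decreases to $\Lambda$, $\min_X\p_tu$ increases to $\min\{\Lambda,\Lambda_\infty\}$, and $\p_tu\to\Lambda$ in $L^1(X)$.
\end{theorem}

Part (b) replaces both alternative hypotheses of \cite[Theorem 2]{PT} by a necessary and sufficient condition in which $u_0$ does not appear. With a slightly different normalization of $f$, this condition was shown in \cite{GS} to characterize the solvability of the elliptic equation, and (b) is a short step from \cite{PT,Sze,GS}. The substance of Theorem \ref{T1} lies in (a) and (c), which hold also when no solution exists.

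One would like to go further and show that $\tilde u$ always converges, at least weakly. This is false.

\begin{theorem}\label{T2}
In every dimension there are a flat torus $(X,\alpha)$ with $\chi=\alpha$, a function $f$ satisfying {\rm(1)--(4)} on $\Gamma_n$, and a smooth $\psi$ with $\Lambda=\Lambda_\infty$, such that $\tilde u$ does not converge in $L^1(X)$ for any admissible initial data.
\end{theorem}

For the main geometric examples, however, it is true. Let $\sigma_j$ be the elementary symmetric functions, normalized by $\sigma_j(A[u])\,\alpha^n=\chi_u^j\wedge\alpha^{n-j}$, and let $\Gamma_k=\{\sigma_1,\dots,\sigma_k>0\}$. Fix $2\le k\le n$ and constants $c_0,\dots,c_{k-1}\ge0$, with $c_j>0$ for some $j\ge1$. On $\Gamma_k$, set
\begin{equation}
G=\frac{\sum_{j<k}c_j\sigma_j}{\sigma_k},\qquad c_*=\sup_w\min_XG(A[w])>0.
\end{equation}
A current $\omega$ with measure coefficients has a Lebesgue decomposition $\omega_\ac+\omega_{\rm s}$. We call it $k$-positive if $\omega_\ac$ has eigenvalues in $\Gamma_k$ almost everywhere, and the density of $\omega_{\rm s}$ with respect to its total variation has eigenvalues in $\overline\Gamma_k$.

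\begin{theorem}\label{T3}
Let $(X,\alpha)$ be K\"ahler, and let $\chi$ be closed and $k$-positive.

\smallskip
{\rm(a)} There is exactly one $v\in L^1(X)$ of mean zero such that $\omega=\chi+\ddb v$ is $k$-positive and $G(\omega_\ac)\le c_*$ almost everywhere. There is none if $c_*$ is replaced by a smaller constant. Moreover
\begin{equation}\label{limit}
c_*\,\omega_\ac^k\wedge\alpha^{n-k}=\sum_{j<k}c_j\,\omega_\ac^j\wedge\alpha^{n-j}\qquad\mbox{almost everywhere.}
\end{equation}

{\rm(b)} For any constant $c$ and any admissible initial data, the solution of
\begin{equation}\label{mixed}
\p_tu=c-G(A[u])
\end{equation}
satisfies $\tilde u\to v$ in $W^{1,1}(X)$ and $\chi_u\to\omega_\ac$ in measure.

\smallskip
{\rm(c)} If $k=n$, there is a proper analytic subset $Z\subset X$, independent of the initial data, such that $\tilde u\to v$ in $C^\infty_{\rm loc}(X\setminus Z)$.
\end{theorem}

Under a cone condition, the flow (\ref{mixed}) converges smoothly by \cite[Theorem 3]{PT}, which extends \cite{SW,FLM,CS}. Without it, symmetric examples were studied in \cite{FL,DMS}. For the $J$-flow, where $k=n$ and only $c_{n-1}$ is non-zero, convergence in all cases was conjectured by Datar, Mete and Song \cite{DMS} and recently proved by Liu \cite{Liu}. Liu also identifies $c_*$ birationally and treats the non-pluripolar form of the equation. Murakami \cite{Mu} proved weak convergence for $k=n$ in the semistable case. Fu, Li, Zhang and Zhang \cite{FLZZ} treat elliptic equations of any degree in semistable classes of positive mass. To our knowledge, apart from symmetric examples, Theorem \ref{T3} is new in the unstable case for every flow other than the $J$-flow, and its convergence statement is new for $k<n$ as soon as the cone condition fails. We do not prove (c) for $k<n$.

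Weak subsolutions of critical slope, and a one-sided bound for $\p_t^2u$, are used for the $J$-flow in \cite{Liu}. Uniqueness is obtained there through Bergman kernels and smooth equations on modifications of $X$. We use instead an integral estimate along the flow itself (Lemma \ref{rigid}). It requires no plurisubharmonicity, which is why it reaches $k<n$. It also produces the strict subsolution needed for (c), with no mass concentration argument.

\section{A Priori Estimates}

\subsection{Known estimates and long-time existence}

We quote two results. References to \cite{PT} follow the numbering of the arXiv version.

\begin{proposition}[{\cite[Lemmas 2, 4, 5, 7, 8]{PT}}]\label{P1}
Let $u$ solve {\rm(\ref{flow})} on $[0,T)$, $T\le\infty$. Suppose that $u-ct$ is bounded and that $\Phi_\infty[\underline u]>c$, for some constant $c$ and some admissible $\underline u\in C^\infty(X)$. Then $u-ct$ is bounded in every $C^m$ norm, and $\lambda[u]$ stays in a compact subset of $\Gamma$. If $T=\infty$, then ${\rm osc}_X\,\p_tu$ decays exponentially.
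\end{proposition}

The estimates in \cite{PT} are phrased in terms of normalized functions. We use them only when $u-ct$ itself is bounded, so that their test function can be formed with $u-ct-\underline u$, without normalization.

\begin{proposition}[{\cite[Proposition 26]{Sze}, \cite[Theorem 1, Corollary 1]{PT}}]\label{P2}
If $\Phi[\overline u]\le c<\Phi_\infty[\underline u]$ for a constant $c$ and admissible $\overline u,\underline u$, then $\Phi[u_*]$ is constant for some admissible $u_*$.
\end{proposition}

Let $L=DF(A[u])\circ\ddb$ be the linearized operator. Since $(\p_t-L)\p_tu=0$, the maximum of $\p_tu$ is non-increasing and its minimum is non-decreasing. Thus $u$ is bounded on finite intervals. Proposition \ref{P1}, with $\underline u=u_0$ and $c=\min\Phi[u_0]$, now shows that the solution exists for all time.

We also use two facts from linear theory. First, $\Gamma\subset\{\sum\lambda_i>0\}$, so admissible functions satisfy $\Delta w\ge-C$. By Green's formula,
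\begin{equation}\label{compact}
\{w-\max w:\ w\mbox{ admissible}\}\ \mbox{ is relatively compact in }W^{1,1}(X).
\end{equation}
In particular $\tilde u\le C$ and $\|\tilde u\|_{L^1}\le C$. Second, let $P$ be a linear elliptic operator of second order with smooth coefficients and no term of order zero. Suppose that $v\in L^1_{\rm loc}$ satisfies $Pv\ge g$ in the sense of distributions, with $g$ smooth. Then $v$ agrees almost everywhere with the upper semicontinuous function ${\rm ess}\limsup v$, and this representative satisfies $Pv\ge g$ in the viscosity sense \cite{Lit,HL}. Weak subsolutions satisfy $\Delta v\ge-C$, so they lie in $W^{1,1}$, and we always take this representative.

\subsection{Weak subsolutions}

\begin{lemma}\label{alg}
Let $A$ and $\xi$ be Hermitian matrices.

{\rm(a)} If $\ell_B(A)\ge c$ for all admissible $B$, then $A$ is admissible and $F(A)\ge c$.

{\rm(b)} $DF(B)\xi\ge0$ for all admissible $B$ if and only if $\lambda(\xi)\in\overline\Gamma$.
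\end{lemma}

\pf{Proof} The matrix $A+sI$ is admissible exactly for $s$ in an interval $(s_0,\infty)$. For $s>\max\{s_0,0\}$ we have $c\le\ell_{A+sI}(A)\le F(A+sI)$. By (2) this forces $s_0<0$, and (a) follows as $s\to0$.

If $DF(B)\xi\ge0$ for all $B$, then $\ell_B(I+s\xi)\ge F(I)$ for $s>0$. So $I+s\xi$ is admissible by (a), and $\lambda(\xi)\in\overline\Gamma$. Conversely, if $\xi$ is admissible, then $\ell_B(s\xi)\ge F(s\xi)$ is bounded below as $s\to\infty$ by (3). Hence $DF(B)\xi\ge0$, and this extends to the closure. Q.E.D.

\begin{lemma}\label{touch}
{\rm(a)} A weak subsolution $v$ of slope $c$ has the following property: if $\phi\in C^2$ and $v-\phi$ has a local maximum at $z$, then $A[\phi](z)$ is admissible and $\Phi[\phi](z)\ge c$.

{\rm(b)} If $v\not\equiv-\infty$ is upper semicontinuous and has this property, then $u\ge v+ct-\max_X(v-u_0)$.
\end{lemma}

\pf{Proof} Every admissible matrix at $z$ extends to a smooth admissible field $B$, by convexity. The linear theory gives $\ell_B(A[\phi])\ge\psi+c$ at $z$, and Lemma \ref{alg} gives (a). For (b), let $\e>0$ and consider the minimum of $u-v-(c-\e)t$ on $X\times[0,T]$. If it were attained at a positive time, we would have there both $\Phi[u]\ge c$ and $\p_tu\le c-\e$. So it is attained at $t=0$. Q.E.D.

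\subsection{$C^0$ Estimates}

\begin{lemma}\label{rates}
The limits $\Lambda^+=\lim t^{-1}\max_Xu$ and $\Lambda^-=\lim t^{-1}\min_Xu$ exist, and $M(t)/t\to\Lambda^+$. The number $\Lambda^+$ is the largest slope of a weak subsolution, $\Lambda^+\le\Lambda$, and $\Lambda^-=\sup_w\min_X\Phi[w]$.
\end{lemma}

\pf{Proof} Comparing $u$ with its translates in time, we get
\begin{equation}\label{sub}
\min_X(u(s)-u_0)\le u(t+s)-u(t)\le\max_X(u(s)-u_0).
\end{equation}
So the right side is subadditive in $s$, the left side is superadditive, and the limits exist. By (\ref{compact}), $u(t)/t\to\Lambda^+$ in $L^1$. Comparison with $w+t\max\Phi[w]$ and $w+t\min\Phi[w]$ gives $\Lambda^+\le\Lambda$ and $\Lambda^-\ge\sup_w\min\Phi[w]$.

The time average $w_T=T^{-1}\int_0^Tu\,dt$ is admissible, and by concavity
$$
\ell_B(A[w_T])-\psi\ge\Phi[w_T]\ge\frac{u(T)-u_0}T
$$
for every field $B$. Taking minima gives $\sup_w\min\Phi[w]\ge\Lambda^-$. The right side tends to $\Lambda^+$ in $L^1$, so any $L^1$ limit point of $w_T-\max w_T$ is a weak subsolution of slope $\Lambda^+$. By Lemma \ref{touch} no larger slope is possible. Q.E.D.

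\subsection{Estimates for $\p_tu$}

\begin{lemma}\label{speed}
Assume {\rm(4)}. Then $\max_X\p_tu\to\Lambda^+$, $\min_X\p_tu\to\Lambda^-$, and $\p_tu\to\Lambda^+$ in $L^1$. If $v$ is a weak subsolution of slope $\Lambda^+$, then for each $R>0$
\begin{equation}\label{bulk}
\sup\big\{|\p_tu-\Lambda^+|:\ \tilde u(\cdot,t)-v\le R\big\}\to0\qquad(t\to\infty).
\end{equation}
\end{lemma}

\pf{Proof} Since $F(A[u])$ is bounded below, (4) gives $\kappa>0$ with $D^2F\le-\kappa\,DF\otimes DF$ along the flow. Here we use that a symmetric concave function of the eigenvalues is a concave function of the matrix. The function $y=\p_t^2u=DF(\p_tA)$ therefore satisfies
$$
(\p_t-L)y=D^2F(\p_tA,\p_tA)\le-\kappa y^2,
$$
and so $y\le1/(\kappa t)$. Integrating,
\begin{equation}\label{semi}
\frac{u(t+s)-u(t)}s-\frac s{2\kappa t}\ \le\ \p_tu(t)\ \le\ \frac{u(t)-u(t-s)}s+\frac s{2\kappa(t-s)},
\end{equation}
where $s>0$, and $s<t$ in the second inequality. Insert (\ref{sub}), and let first $t\to\infty$ and then $s\to\infty$. This gives $\lim\max\p_tu\le\Lambda^+$ and $\lim\min\p_tu\ge\Lambda^-$. The opposite inequalities follow by integration in $t$.

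By Lemma \ref{touch}, $u(t+s)\ge v+\Lambda^+(t+s)-C$. On the set $\{\tilde u(t)-v\le R\}$ we have $u(t)\le v+\Lambda^+t+o(t)$. Taking $s=\e t$ in (\ref{semi}), we find on this set
$$
\p_tu\ge\Lambda^+-\frac{o(1)}\e-\frac\e{2\kappa}.
$$
This proves (\ref{bulk}). The complement of the set has measure at most $C/R$, and $\p_tu$ is bounded, so the $L^1$ convergence follows. Q.E.D.

\section{Proof of Theorems 1 and 2}

\pf{Proof of Theorem \ref{T1}} We begin with (b). If $\Lambda<\Lambda_\infty$, Proposition \ref{P2} gives $u_*$ with $\Phi[u_*]$ equal to a constant $c$. By comparison $u-u_*-ct$ is bounded, so $c=\Lambda^+\le\Lambda\le c$. As $\Phi_\infty[u_*]>c$, Proposition \ref{P1} applies. Thus $\p_t\tilde u$ decays exponentially, and by interpolation so do all its derivatives. The limit solves $\Phi[w]=\Lambda$, and it differs from $u_*$ by a constant by the strong maximum principle.

Conversely, suppose that $\tilde u\to u_\infty$ in $C^\infty$. Since $F(A[u])$ is bounded below, $u_\infty$ is admissible by (2). Then $\p_t\tilde u$ converges uniformly to $\Phi[u_\infty]$ minus its mean. This limit vanishes because $\tilde u$ is bounded. As above $\Phi[u_\infty]=\Lambda$, and hence $\Lambda_\infty\ge\min\Phi_\infty[u_\infty]>\Lambda$.

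\smallskip
Next we show that $\Lambda^+=\Lambda$. Under (4) this follows from Lemmas \ref{rates} and \ref{speed}, since $\Lambda\le\max\Phi[u(t)]\to\Lambda^+$. In general, let $c>\Lambda^+$ and set
$$
\check f=-e^{-f},\qquad\check\psi=-e^{-\psi-c}.
$$
The function $\check f$ satisfies (1)--(3). It satisfies (4) as well, because $D^2\check f\le-|\check f|^{-1}d\check f\otimes d\check f$. The operator $\check F-\check\psi$ has the same sign as $\Phi-c$. If its sup-slope were non-negative, the case already treated would give it a weak subsolution of slope $0$. By Lemma \ref{touch}(a), this function would satisfy the hypothesis of Lemma \ref{touch}(b) for $\Phi$ and $c$, giving $\Lambda^+\ge c$. So the sup-slope is negative, and $\Phi[w]<c$ for some admissible $w$. Hence $\Lambda\le\Lambda^+$.

\smallskip
It remains to compute $\Lambda^-$. By Lemma \ref{rates}, $\Lambda^-\le\min\{\Lambda,\Lambda_\infty\}$. Let $c<\min\{\Lambda,\Lambda_\infty\}$, and choose $\underline u$ with $\Phi_\infty[\underline u]>c$. Choose a smooth $\psi_0$ with
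$$
\max\{\psi+c,\,F(A[\underline u])\}<\psi_0<f_\infty(\lambda[\underline u]),
$$
and set $\psi_s=(1-s)\psi_0+s(\psi+c)$. The sup-slope of $F-\psi_s$ is continuous in $s$, negative at $s=0$, and positive at $s=1$. So it vanishes for some $s$. For this $s$ we still have $f_\infty(\lambda[\underline u])>\psi_s$, and (b) provides $w$ with $F(A[w])=\psi_s\ge\psi+c$. Thus $\Lambda^-\ge c$. Parts (a) and (c) now follow from Lemmas \ref{rates} and \ref{speed}. Q.E.D.

\bigskip
\pf{Proof of Theorem \ref{T2}} The idea is to make mass concentrate at two points, in proportions which keep changing.

Let $\gamma(x)=-e^{-x}/x$ for $x>0$, and $f=\sum\gamma(\lambda_i)$. Conditions (1)--(3) are clear, and (4) follows from $-\gamma''\ge\gamma'>0$. Let $E$ be a flat elliptic curve with coordinate $z$. Write $\Delta=\p_z\p_{\bar z}$, and let $dm$ be $2/\pi$ times Lebesgue measure, so that $\Delta\log|z|$ has unit mass. Put $V=m(E)$. Fix two points $p_1,p_2$, and a smooth $h$ which is positive elsewhere and is given near $p_i$ by
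$$
h=e^{-\kappa_i(s)},\qquad s=-\log|z-p_i|,\qquad\kappa_1=s^2,\quad\kappa_2=s^2(2+\sin\log s).
$$
This is smooth at $p_i$, where it vanishes to infinite order. Note that $\kappa_i'\ge s$.

For $0\le\e<1$ let $\varrho_\e=\gamma^{-1}(-(1-\e)h)$. This is $O(s^2)$ near $p_i$. Take $E$ large and $h=1$ outside two fixed discs. As $\gamma^{-1}(-1)<1$, the number $\mu_\e=V-\int\varrho_\e\,dm$ is then positive for small $\e$, and $\mu_\e\to\mu_0>0$ as $\e\to0$.

Let $X=E^n$, $\alpha=\chi=i\sum dz^j\wedge d\bar z^j$, and $\psi=(n-1)\gamma(1)-h(z^1)$. The solution with $u_0=0$ depends only on $z=z^1$, and
$$
\p_tu=\gamma(1+\Delta u)+h .
$$
Define $s_i=s_i(t)$ for large $t$ by $\kappa_i(s_i)=\log t$. Then $\frac13\log t\le s_i^2\le\log t$, and $s_1/s_2$ oscillates between $1$ and $\sqrt3$.

\smallskip
{\it Upper bound.} Since $\gamma<0$, we have $u\le th$. So the mean of $u$ on the circle $|z-p_i|=e^{-s_i}$ is at most $1$. On a fixed small circle $|z-p_i|=r$, the mean is at least $M(t)-C_r$, by Green's formula. The derivative of the circular mean with respect to the logarithm of the radius is the enclosed mass of $\Delta u$. Hence
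\begin{equation}\label{up}
M(t)\le C_r+s_i\int_{|z-p_i|\le r}(1+\Delta u)\,dm .
\end{equation}

{\it Lower bound.} Fix a small $\e>0$ and a large $T$. Let $W\le0$ be a continuous solution of $1+\Delta W=\varrho_\e+\mu_\e/V$. Let $g_i\le0$ be Green's functions, with $\Delta g_i=\delta_{p_i}-1/V$. Set
$$
d_i=(1-\e)s_i(T),\qquad b=\frac{\mu_\e}{1/d_1+1/d_2},\qquad U=b-C_0+\sum_{i=1}^2\frac b{d_i}\max\{g_i,-d_i\}.
$$
Then $\Delta U\ge-\mu_\e/V$. If $C_0$ is large, independently of $T$, then $U\le0$ on the two discs $|z-p_i|\le e^{-d_i}$. Outside them $Th\ge T^{\e/6}$, because $\kappa_i(s_i)-\kappa_i(d_i)\ge\e s_i^2/2$, while $U\le V\sqrt{\log T}$. Thus $U\le\e Th$ everywhere. For $0\le t\le T$, the function $w=W+tU/T$ therefore satisfies
$$
1+\Delta w\ge\varrho_\e,\qquad\p_tw\le\e h .
$$
It follows that $w\le u$. Otherwise $w-u-\delta t$ has a positive maximum at a positive time, for some $\delta>0$. At that point $\p_tu<\e h$, that is, $1+\Delta u<\varrho_\e$. Then $w-u$ is strictly subharmonic nearby, which is impossible. In particular $M(T)\ge b-C_\e$, and letting $\e\to0$ we obtain
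\begin{equation}\label{low}
\liminf_{t\to\infty}M(t)\Big(\frac1{s_1}+\frac1{s_2}\Big)\ge\mu_0 .
\end{equation}
We also get $\min u(T)\ge-b-C_\e$. With (\ref{up}) and Theorem \ref{T1}(a), this shows that $\Lambda=0\le\Lambda_\infty$.

\smallskip
{\it The limit points.} Let $t_j\to\infty$ be such that $s_1/s_2\to\vartheta$ and $\tilde u\to v$ in $L^1$. Let $\nu_i$ be the mass of $\Delta v$ at $p_i$. By Theorem \ref{T1}(c), $1+\Delta u\to\varrho_0$ in measure. So $1+\Delta v\ge\varrho_0$ by Fatou's lemma, and $\nu_1+\nu_2\le\mu_0$. Letting $r\to0$ in (\ref{up}) gives $\limsup M(t_j)/s_i\le\nu_i$. By (\ref{low}), we must have $M(t_j)/s_i\to\nu_i$ and $\nu_1+\nu_2=\mu_0$. Hence
$$
\nu_1=\frac{\mu_0}{1+\vartheta}.
$$
The choices $\vartheta=1$ and $\vartheta=\sqrt3$ give two limit points with different Lelong numbers, so their difference is unbounded. Any other solution on $X$ stays within a bounded distance of $u$, by comparison. Its normalization therefore cannot converge in $L^1$. Finally $\Lambda_\infty=\Lambda$ by Theorem \ref{T1}(b). Q.E.D.

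\section{Applications to Geometric Flows}

In this section $\alpha$ is K\"ahler, $\chi$ is closed and $k$-positive, and $\Gamma=\Gamma_k$ with $k\ge2$. We identify $(1,1)$-forms with endomorphisms by means of $\alpha$. The constant in (\ref{mixed}) does not affect $\tilde u$, so until \S\ref{bdry} we take $c=0$ and $\psi=0$. For $f=-G$ we then have $\Lambda=-c_*$.

\subsection{Mixed Hessian quotient flows}

The functions $g_j=(\sigma_k/\sigma_j)^{1/k}$, $j<k$, are concave with positive partial derivatives on $\Gamma_k$, and they tend to $0$ at its boundary (see \cite{Sp}). The same holds for $g=(\sum c_jg_j^{-k})^{-1/k}$, and $g(s\lambda)\to\infty$ as $s\to\infty$. Hence $f=-G=-g^{-k}$ satisfies (1)--(4).

On $\overline\Gamma_k$ we have $|A|\le\tr A$, so the cone contains no line. By (2), for any $f$ satisfying (1)--(3) on $\Gamma_k$ and any $R$,
\begin{equation}\label{cpt}
\{A\mbox{ admissible}:\ \tr A\le R,\ F(A)\ge-R\}\ \mbox{ is compact.}
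\end{equation}

\begin{lemma}\label{meas}
Let $f$ satisfy {\rm(1)--(3)} on $\Gamma_k$. Then $v$ is a weak subsolution of slope $c$ if and only if $\omega=\chi+\ddb v$ is a $k$-positive current with $F(\omega_\ac)\ge c$ almost everywhere.
\end{lemma}

\pf{Proof} The linear forms $DF(B)$ span the dual of the space of Hermitian matrices. Otherwise Lemma \ref{alg}(b) would give $\xi\ne0$ with both $\xi$ and $-\xi$ in the closed cone. Let $v$ be a weak subsolution, and take $B$ constant in a local unitary frame. Non-negative distributions are measures, so $\omega$ has measure coefficients. Separating the absolutely continuous and singular parts gives $\ell_B(\omega_\ac)\ge c$ and $DF(B)\omega_{\rm s}\ge0$. Now use a countable dense set of matrices $B$, and Lemma \ref{alg}. The converse follows from concavity and Lemma \ref{alg}(b). Q.E.D.

\subsection{An integral estimate}

The next lemma is the main step. It allows coefficients of either sign, which will be needed in \S\ref{strict}.

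\begin{lemma}\label{rigid}
Let $f$ satisfy {\rm(1)--(4)} on $\Gamma_k$, and let $u$ solve $\p_tu=F(A[u])$. Assume that $F=P/\sigma_k$ near all the matrices $A[u](z,t)$, where $P$ is a fixed real linear combination of $\sigma_0,\dots,\sigma_{k-1}$. Let $v$ be any weak subsolution of slope $\Lambda$ with mean zero, and put $\omega=\chi+\ddb v$, $A=A[u]$, $B=\omega_\ac$. Then $F(B)=\Lambda$ almost everywhere, $\tilde u\to v$ in $W^{1,1}$, and
$$
D:=\ell_A(B)-F(B)\to0\quad\mbox{in measure.}
$$
\end{lemma}

\pf{Proof} Fix $R>1$ and $\e>0$, and set $w=\tilde u-v$. This function is lower semicontinuous, so $K=\{w\le R\}$ is compact. By (\ref{bulk}), for all large $t$,
\begin{equation}\label{onK}
|F(A)-\Lambda|\le\e\quad\mbox{on }K.
\end{equation}
Fix such a time and put $c'=\Lambda-2\e$. Write $P-c'\sigma_k=\sum a_j\sigma_j$, and define
$$
\Theta=\sum_{j\ge1}j\,a_j\,\chi_u^{j-1}\wedge\alpha^{n-j}.
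$$
This $(n-1,n-1)$-form is closed. Since $P-c'\sigma_k=(F-c')\sigma_k$ near $A$, we have for any $(1,1)$-form $\xi$
\begin{equation}\label{theta}
\frac{\xi\wedge\Theta}{\alpha^n}=\sigma_k(A)\,DF(A)\xi+(F(A)-c')\,D\sigma_k(A)\xi .
\end{equation}
Consider the open set $\Omega=\{F(A)>c'\}$, which contains $K$. There, both terms in (\ref{theta}) are non-negative when $\lambda(\xi)\in\overline\Gamma_k$, by Lemma \ref{alg}(b) and G\aa rding's inequality. Thus the self-adjoint operator ${\cal L}\phi=\ddb\phi\wedge\Theta/\alpha^n$ is elliptic on $\Omega$. Also $\omega_{\rm s}\wedge\Theta\ge0$ on $\Omega$, so that
$$
{\cal L}w\le\Xi:=\frac{(\chi_u-\omega_\ac)\wedge\Theta}{\alpha^n}\in L^1\qquad\mbox{on }\Omega.
$$
We have $DF(A)(A-B)=F(A)-F(B)-D$ and $D\sigma_k(A)(A-B)\le k\sigma_k(A)$. So (\ref{onK}) and (\ref{theta}) give
\begin{equation}\label{Xi}
\Xi\le\sigma_k(A)\big[(3k+1)\e-(F(B)-\Lambda)-D\big]\quad\mbox{on }K.
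\end{equation}

Choose a smooth $\Psi:{\bf R}\to{\bf R}$, depending only on $R$, with $\Psi=0$ on $[R,\infty)$, $\Psi''<0$ on $(-\infty,R)$, and $0\le\Psi'\le1$. Choose $\zeta\in C_c^\infty(\Omega)$ with $\zeta\ge0$ and $\zeta=1$ near $K$. Mollify $w\in W^{1,1}$ in charts, using a partition of unity. By Friedrichs' commutator lemma, we get smooth functions $w_m\to w$ in $W^{1,1}$ with ${\cal L}w_m\le\Xi+e_m$ on the support of $\zeta$, where $e_m\to0$ in $L^1$. With $|\p\phi|^2_\Theta=i\p\phi\wedge\bar\p\phi\wedge\Theta/\alpha^n$, Stokes' theorem gives
$$
\int_X\Psi(w_m)\,{\cal L}\zeta\ \alpha^n\le\int_X\zeta\Big(\Psi'(w_m)(\Xi+e_m)+\Psi''(w_m)|\p w_m|_\Theta^2\Big)\alpha^n .
$$
The left side tends to $\int\Psi(w){\cal L}\zeta\,\alpha^n$. This is zero, because $\Psi(w)$ vanishes off $K$ and ${\cal L}\zeta$ vanishes on $K$. Pass to a subsequence along which $w_m$ and $\p w_m$ converge almost everywhere. Fatou's lemma, (\ref{theta}) and (\ref{Xi}) then yield
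\begin{equation}\label{key}
\int_X\Big\{|\Psi''(w)|\,DF(A)(i\p w\wedge\bar\p w)+\Psi'(w)\big(F(B)-\Lambda+D\big)\Big\}\sigma_k(A)\,\alpha^n\le(3k+1)\,\e\int_X\chi^k\wedge\alpha^{n-k}.
\end{equation}
So the left side tends to $0$ as $t\to\infty$, and every term in it is non-negative.

The functions $w$, $\tr A$ and $\tr B$ are bounded in $L^1$, uniformly in $t$. Hence, for large $R$ and outside a set of measure at most $C/R$, we have $|w|\le R-1$, and $A$ and $B$ lie in the compact set (\ref{cpt}). On this part of $X$, the integrand in (\ref{key}) is at least a positive constant, depending on $R$, times
$$
|\nabla w|^2+(F(B)-\Lambda)+D .
$$
As $R$ is arbitrary, these three terms tend to $0$ in measure. The middle one does not depend on $t$, so it vanishes. By (\ref{compact}) the family $w(\cdot,t)$ is relatively compact in $W^{1,1}$. Its limit points have zero gradient and zero mean, so $w\to0$ in $W^{1,1}$. Q.E.D.

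\bigskip
\pf{Proof of Theorem \ref{T3}, parts (a) and (b)} By Theorem \ref{T1}(a) and Lemma \ref{meas}, a function $v$ as in (a) exists, and none exists for a smaller constant. Lemma \ref{rigid} shows that any such $v$ satisfies (\ref{limit}) and is the limit of $\tilde u$, for every initial data. In particular $v$ is unique.

The function $F=-G$ is strictly concave. Indeed, if it were affine on a segment, then, being rational, it would be affine on the whole intersection of the corresponding line with the cone. That intersection has a finite endpoint, which contradicts (2). So $\ell_A(B)>F(B)$ for $A\ne B$. By (\ref{cpt}), the convergence $D\to0$ in measure implies that $A\to B$ in measure. Q.E.D.

\subsection{A strict subsolution when $k=n$}\label{strict}

Now let $k=n$, so that $\chi$ is K\"ahler. Then $G=\sum_Ia_Im_I$, where $I$ runs over the non-empty subsets of $\{1,\dots,n\}$, $m_I=\prod_{i\in I}\lambda_i^{-1}$, and $a_I=c_{n-|I|}/\binom n{|I|}$. The function $f=-G$ satisfies
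\begin{equation}\label{conc}
\lambda_if_i=\sum_{I\ni i}a_Im_I\le G,\qquad
-\sum_{i,j}f_{ij}\eta_i\bar\eta_j\ge\sum_i\frac{f_i|\eta_i|^2}{\lambda_i},\qquad
\frac{f_j-f_i}{\lambda_i-\lambda_j}\ge\frac{f_i}{\lambda_j}\quad(i\ne j).
\end{equation}
The second formula holds because the Hessian of $m_I$ is $m_I(|\sum_I\eta_i/\lambda_i|^2+\sum_I|\eta_i|^2/\lambda_i^2)$. For the third, put $x=1/\lambda$ and write $G=a+b(x_i+x_j)+dx_ix_j$, with $a,b,d\ge0$ independent of $x_i,x_j$. Then $f_i=x_i^2(b+dx_j)$, and the quotient equals $x_ix_j(b(x_i+x_j)+dx_ix_j)$.

Set $b_0=1+\max_XG(A[0])$. By Theorem \ref{T1}, $c_*\le b_0$, and every solution satisfies $G(A[u])\le b_0$ for large $t$. Let $q=1/\sigma_n$, and order the eigenvalues so that $\lambda_1\ge\dots\ge\lambda_n$. We claim that
\begin{equation}\label{q}
\lambda_1\ge\frac1C,\qquad q\le\frac C{\lambda_1},\qquad q\le C\lambda_if_i\ \ \mbox{for all }i,\qquad\mbox{on }\{G\le4b_0\}.
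\end{equation}
Choose $j\ge1$ with $c_j>0$. Then $\lambda_{j+1}\cdots\lambda_n\ge1/C$, and so $\lambda_1,\dots,\lambda_{j+1}\ge1/C$. This gives the first two bounds. Each index $i$ belongs to a set $I$ of size $n-j$ which contains $\{j+2,\dots,n\}$. For this set $q\le Cm_I$, which gives the third.

\begin{lemma}\label{rho}
There are a $\chi$-plurisubharmonic function $\rho\le0$ and constants $\delta,R_0>0$, independent of $u_0$, with the following property. If $\phi\in C^2$ and $\rho-\phi$ has a local maximum at $z$, then
\begin{equation}\label{margin}
\ell_A(A[\phi](z))\ge\Lambda+\delta+\delta\tr DF(A)
\end{equation}
for every $A>0$ with $G(A)\le b_0$ and $\tr A\ge R_0$.
\end{lemma}

\pf{Proof} We lower the coefficient $c_0$ slightly, allowing it to become negative, as G.~Chen does for the $J$-equation \cite{Ch}. Let $0\le\beta\le1$ be a smooth function on ${\bf R}$, equal to $1$ on $(-\infty,3b_0]$ and to $0$ on $[4b_0,\infty)$. Set $p=\beta(G)q$ and $\hat f=f+\e p$.

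Write $\|\eta\|^2=\sum f_i\eta_i^2/\lambda_i$. By (\ref{conc}), $\|\eta\|^2\le-D^2f(\eta,\eta)$ and $(\sum f_i|\eta_i|)^2\le nG\|\eta\|^2$. By (\ref{q}), on $\{G\le4b_0\}$ we have $q\le CG$, $|q_i|\le Cf_i$, and $|D^2q(\eta,\eta)|+(dq\cdot\eta)^2\le C\|\eta\|^2$. Hence
$$
0\le p\le CG,\qquad|p_i|\le Cf_i,\qquad|D^2p(\eta,\eta)|\le-C\,D^2f(\eta,\eta)
$$
on all of $\Gamma_n$. Fix $\e>0$ so small that
$$
f\le\hat f\le\tfrac12f,\qquad\tfrac12f_i\le\hat f_i\le2f_i,\qquad D^2\hat f\le\tfrac12D^2f .
$$
Then $\hat f$ satisfies (1)--(3). It satisfies (4) because $d\hat f\otimes d\hat f\le-16n|\hat f|\,D^2\hat f$.

Along the flow of $\hat F$ with initial data $0$, we have $\hat F\ge-b_0$, and hence $G\le2b_0$. In this range $\hat F=(\e-\sum c_j\sigma_j)/\sigma_n$, so Lemma \ref{rigid} applies to $\hat f$. Let $\hat\Lambda\ge\Lambda$ be its sup-slope. The current $\omega$ of Theorem \ref{T3}(a) satisfies
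$$
\hat F(\omega_\ac)=\Lambda+\e\,q(\omega_\ac)>\Lambda\quad\mbox{almost everywhere.}
$$
If $\hat\Lambda=\Lambda$, then $v$ is a weak subsolution of slope $\hat\Lambda$ for $\hat F$ by Lemma \ref{meas}, and this strict inequality contradicts Lemma \ref{rigid}. So $\hat\Lambda=\Lambda+3\delta_0$ with $\delta_0>0$. Let $\hat\rho\le0$ be a weak subsolution of slope $\hat\Lambda$ for $\hat F$. It is $\chi$-plurisubharmonic by Lemma \ref{meas}.

Suppose that $G(A)\le b_0$, $B>0$ and $\hat F(B)\ge\hat\Lambda$. By the concavity of $\hat F$,
$$
\hat\Lambda\le\ell_A(B)+\e q(A)\big(1+n-\tr(A^{-1}B)\big)\le\ell_A(B)+(n+1)\e q(A).
$$
By (\ref{q}), $\ell_A(B)\ge\Lambda+2\delta_0$ as soon as $\tr A\ge R_0$, with $R_0$ large. We also have
$$
\ell_A(A[0])=\ell_A(\tfrac12A[0])+\tfrac12DF(A)A[0]\ge-C+C^{-1}\tr DF(A).
$$
Set $\rho=(1-\theta)\hat\rho$. If $\rho-\phi$ has a local maximum at $z$, then by Lemma \ref{touch}(a) we can write $A[\phi](z)=(1-\theta)B+\theta A[0]$ with $B$ as above. Since $\ell_A$ is affine, (\ref{margin}) follows for small $\theta$ and $\delta$. Q.E.D.

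\subsection{$C^2$ Estimates when $k=n$}

Let $S=\tr A[u]$ and $\F=\sum f_i$. Choose $T_0$ so that $G(A[u])\le b_0$ and $M'(t)\le\Lambda+\delta$ for $t\ge T_0$. This is possible by Theorem \ref{T1}(c). The computation which opens the next proof goes back to \cite{SW,FLM}.

\begin{lemma}\label{C2}
There is $N$, independent of $u_0$, such that $S\le Ce^{-N\rho}$ for all $t\ge T_0$.
\end{lemma}

\pf{Proof} Let $g_{i\bar j}$ be the components of $\chi_u$, in normal coordinates for $\alpha$ which diagonalize it at a given point. Since $\chi_u$ is closed, commuting derivatives in $\p_tS=\Delta F(A[u])$ gives
$$
(\p_t-L)S\le C_1\F S+\sum_pD^2F(\nabla_pA,\nabla_{\bar p}A),
$$
where $C_1$ depends only on $\alpha$. Use (\ref{conc}) in the usual formula for the second derivative of a function of the eigenvalues. Together with $\nabla_pg_{i\bar p}=\nabla_ig_{p\bar p}$ and the Cauchy--Schwarz inequality, this gives
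$$
-\sum_pD^2F(\nabla_pA,\nabla_{\bar p}A)\ge\sum_{i,j,p}\frac{f_i}{\lambda_j}|\nabla_pg_{i\bar j}|^2\ge\sum_{i,p}\frac{f_i}{\lambda_p}|\nabla_ig_{p\bar p}|^2\ge\frac1S\sum_if_i|\nabla_iS|^2.
$$
Therefore
\begin{equation}\label{logS}
(\p_t-L)S\le C_1\F S,\qquad(\p_t-L)\log S\le C_1\F .
\end{equation}

Fix $N>C_1/\delta$ and $T>T_0$. The function $H=\log S-N(\tilde u-\rho)$ is upper semicontinuous, so it attains its maximum on $X\times[T_0,T]$. Suppose that this happens at a time $t>T_0$ and at a point where $S\ge R_0$. At that time, $\rho-\phi$ has a maximum at this point, where $\phi=u-N^{-1}\log S$. With $A=A[u]$ we have $L\log S=N\,DF(A)(A-A[\phi])$. So (\ref{logS}) and (\ref{margin}) give
$$
0\le\p_tH\le C_1\F-N\big(\ell_A(A[\phi])-M'(t)\big)\le(C_1-N\delta)\F<0,
$$
a contradiction. Thus $S\le C_2:=R_0+\max_XS(T_0)$ at the maximum point, and
\begin{equation}\label{weighted}
S\le C_2\,e^{N(\tilde u-\rho-m)}\ \mbox{ on }X\times[T_0,T],\qquad m=\min_{X\times[T_0,T]}(\tilde u-\rho).
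\end{equation}

It remains to bound $m$ from below. At a time when $m$ is attained, let $y=e^{-N(\tilde u-\rho-m)}$. Then $0\le y\le1$ and $\max y=1$. Since $\Delta(\rho-u)\ge-S$, (\ref{weighted}) gives $\Delta y\ge-NyS\ge-NC_2$ in the sense of distributions. By the mean value inequality, $\int_Xy\,\alpha^n\ge1/C$. On the other hand $y\le e^{-N(\tilde u-m)}$, and $\|\tilde u\|_{L^1}\le C$. If $m<0$, we split $X$ according to whether $\tilde u\ge m/2$, and find
$$
\frac1C\le\int_Xy\,\alpha^n\le Ce^{Nm/2}+\frac C{|m|}.
$$
So $m\ge-C$, independently of $T$. As $\tilde u\le C$, the lemma follows. Q.E.D.

\bigskip
\pf{Proof of Theorem \ref{T3}, part (c)} The function $\rho$ need not be locally bounded anywhere. We therefore pass through an $L^p$ bound, in the spirit of B\l ocki and Dinew \cite{BD}. Let $p=4n^2+3n$, and let $Z$ be the set where the Lelong number of $\rho$ is at least $\nu_0>0$. By Siu's theorem \cite{Siu}, $Z$ is a proper analytic subset. By Skoda's theorem \cite{Sk}, $e^{-pN\rho}$ is locally integrable off $Z$ if $\nu_0$ is small in terms of $pN$. The set $Z$ does not depend on $u_0$. By Lemma \ref{C2}, $S$ is bounded in $L^p_{\rm loc}(X\setminus Z)$, uniformly for $t\ge T_0$. By (\ref{conc}) and (\ref{q}),
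\begin{equation}\label{ell}
S\ge C^{-1},\qquad C^{-1}S^{-n-1}\le f_i\le CS^{n-1}.
\end{equation}

Take a coordinate ball $\{|x|<1\}$ with closure in $X\setminus Z$, and a time $t_0\ge T_0$. Set $\eta=1-|x|^2$ and $W=(t-t_0)\eta^2S$ for $t_0\le t\le t_0+1$. This function is non-negative and vanishes on the parabolic boundary. The parabolic Alexandrov--Bakelman--Pucci inequality \cite{Ts} states that
$$
(\sup W)^{2n+1}\le C\int_\Sigma|\p_tW\,\det D^2W|\,dx\,dt ,
$$
where $\Sigma$ is the upper contact set. At each point of $\Sigma$ we have $\p_tW\ge0$ and $D^2W\le0$, and the graph of $W(\cdot,t)$ lies below its tangent plane. Since $W\ge0$, the last property gives $|DW|\le2W/\eta$, and hence $(t-t_0)\eta|DS|\le CS$. By (\ref{logS}) and (\ref{ell}),
$$
(\p_t-L)W\le C(1+\F)S\le CS^n\quad\mbox{on }\Sigma .
$$
Both $\p_tW$ and $-LW$ are non-negative there, so $\p_tW\le CS^n$ and $|D^2W|\le CS^{2n+1}$. The integrand is thus at most $CS^p$, and $\sup W$ is bounded independently of $t_0$.

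Consequently, on each compact subset of $X\setminus Z$ and for $t\ge T_0+1$, the function $\tilde u$ is bounded and $A[u]$ stays in a set of the form (\ref{cpt}). The equation is uniformly parabolic there, and $\p_tu$ is uniformly H\"older continuous by the Krylov--Safonov theorem. The interior estimate of \cite{TWWY}, for concave uniformly elliptic complex equations with H\"older right side, applied to $F(A[u])=\p_tu$, bounds $\tilde u$ locally in $C^{2,\gamma}$. Interpolation in time and Schauder theory then bound all derivatives. Since $\tilde u\to v$ in $L^1$, the convergence is smooth on $X\setminus Z$. Q.E.D.

\subsection{The boundary case}\label{bdry}

Return to any $k\ge2$, and take in (\ref{mixed}) the cohomological constant, defined by $c[\chi^k][\alpha^{n-k}]=\sum c_j[\chi^j][\alpha^{n-j}]$. Now $\psi=-c$ and $\Lambda=c-c_*$. The cone condition of \cite[Theorem 3]{PT} says that $\Lambda_\infty>0$.

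\begin{corollary}
If $\Lambda_\infty\ge0$, then $c_*=c$, and $G(A[u])\to c$ uniformly on $X$ for every admissible initial data. The function $\tilde u$ converges in $C^\infty(X)$ if and only if $\Lambda_\infty>0$.
\end{corollary}

\pf{Proof} We have $\int_X\p_tu\,\sigma_k(A[u])\,\alpha^n=0$, so $\min\p_tu\le0\le\max\p_tu$. By Theorem \ref{T1}(c), $\Lambda\ge0$ and $\min\p_tu\to0$. Hence $\int_X|\p_tu|\,\sigma_k\,\alpha^n\to0$. Since $G$ is bounded along the flow, Maclaurin's inequality bounds $\sigma_k$ from below. So $\p_tu\to0$ in $L^1$, and $\Lambda=0$. Both claims now follow from Theorem \ref{T1}. Q.E.D.

\subsection{Concluding Remarks}

Several questions remain. The most natural is whether Theorem \ref{T3}(c) holds for $k<n$. Our proof uses $k=n$ both in the second order estimate and in the appeal to the theorems of Siu and Skoda.

One also expects $c_*$ to be given by intersection numbers on modifications of $X$, as it is for the $J$-flow \cite{DMS,Liu}.

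Finally, the closedness of $\Theta$ in Lemma \ref{rigid} is lost when $\psi$ is not constant or $\alpha$ is not K\"ahler. Theorem \ref{T2} shows that conditions (1)--(4) cannot replace it. We do not know whether the Hessian quotient flows themselves always converge in that generality.

\end{document}
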